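# Interior penalty and Nitsche methods are hp-optimal on non-matching and polytopic meshes

Claude

*Autonomous unpublished manuscript*

**Abstract.** On non-matching and polytopic meshes, the known error bounds for hp interior penalty and Nitsche methods lose half a power of the polynomial degree. We prove that the mesh never causes this loss. The result holds in any dimension, for shape-regular elements with any number of faces, with local mesh sizes, degrees and regularity, and with homogeneous Dirichlet conditions imposed weakly.

The optimal rate $(h/p)^{s-1}$ holds on every such mesh of a convex polytope. On general polyhedra with material interfaces it holds when the mesh resolves the edges and corners of the geometry. Without that condition the rate is $(h\log p/p)^{s-1}$, and a two-element example shows that the logarithm is necessary. We also prove the optimal rate for the Nitsche FE/BE coupling of Chernov, Hansbo and Schetzke.

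## 1. Introduction

Interior penalty discontinuous Galerkin (DG) methods and Nitsche couplings penalise jumps with a weight of order $p^2/h$. For $u\in H^s$ with $s\le p+1$, the standard estimate is
$$\|u-U\|_{\rm DG}\lesssim \frac{h^{s-1}}{p^{s-3/2}}\,\|u\|_{H^s}.\tag{1}$$
This is worse than the conforming rate by a factor $p^{1/2}$.

**Previous results.** Estimates of the form (1) were proved by Houston, Schwab and Süli [14] and Perugia and Schötzau [18] for meshes with hanging nodes, and by Cangiani, Dong, Georgoulis and Houston [3, 4] for polytopic meshes. Chernov, Hansbo and Schetzke [5] obtain the same loss for Nitsche FE/BE coupling, and report that they could not observe it numerically. Georgoulis, Hall and Melenk [11] showed that rough inhomogeneous Dirichlet data do cause it.

The optimal rate is known under additional regularity [12]. It is also known when the mesh carries a continuous piecewise polynomial with optimal approximation properties; see the discussion in [8]. This second approach covers conforming meshes, one-irregular meshes in two dimensions (Stamm and Wihler [19]), and one-irregular hexahedral meshes (Li and Zheng [15]). For the related mortar method, near-optimal rates are proved in [2]. To our knowledge, (1) is the best previous bound on general non-matching or polytopic meshes.

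**New results.**

- Theorems 1 and 2 remove the factor $p^{1/2}$ on general meshes, in any dimension, without changing the method or assuming a higher Sobolev index.
- Theorem 3 identifies a different obstruction. A hanging node at a re-entrant Dirichlet corner can cost exactly $(\log p)^{s-1}$. By Theorem 1, no mesh in our class costs more.
- Theorem 4 gives the optimal rate for the FE/BE coupling of [5].

**Method.** We do not look for a continuous piecewise polynomial. We construct a conforming, non-polynomial function $w$ and a broken polynomial $v$ that approximates $u$ optimally. On element boundaries, the bound for $w-v$ is a full power of $p$ smaller than the usual bound for $u-v$. Since $w$ has no jumps, the jumps of $v$ are equally small.

We borrow several tools: partitions of unity [17], multilevel decompositions by local polynomials [7], Ehrenpreis's iterated-convolution cutoffs, a metric of Dubiner type [9], and the regularised distance of David, Feneuil and Mayboroda [6].

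## 2. Setting and results

### Geometry

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded Lipschitz domain, partitioned into Lipschitz subdomains $\Omega_1,\dots,\Omega_M$. Let $H^1_D(\Omega)$ consist of the $H^1$ functions that vanish on $\Gamma_D\subset\partial\Omega$.

A *$k$-piece* is a finite union of closed $k$-simplices in one $k$-plane. We assume that the sets $\partial\Omega_i\cap\partial\Omega_j$ ($i\neq j$) and $\partial\Omega_i\cap\Gamma_D$ are, up to null sets, finite unions of $(d-1)$-pieces. We call these pieces *facets*. The rest of $\partial\Omega$ may be curved.

The relative boundary of a $k$-piece splits into $(k-1)$-pieces with constant outer conormal, and we fix such splittings. For a facet $F$, let $\mathcal G(F)$ consist of $F$, its boundary pieces, and their boundary pieces. For $d=3$ these are $F$, its edges and its vertices. Write $r_G(x)=\operatorname{dist}(x,G)$.

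For a tuple $\mathbf f=(f_1,\dots,f_M)\in H^1_{\rm loc}(\mathbb R^d)^M$, set $[\mathbf f]_F=f_i-f_j$ for an interface facet and $[\mathbf f]_F=f_i$ for a Dirichlet facet. Call $\mathbf f$ *admissible* if $[\mathbf f]_F=0$ on $F$ for every facet.

An admissible tuple defines $f\in H^1_D(\Omega)$ by $f=f_i$ on $\Omega_i$. Conversely, for $u\in H^1_D(\Omega)$, any $H^1$ extensions $u_i$ of $u|_{\Omega_i}$ form an admissible tuple $\mathbf u$. On subsets of $\overline\Omega_i$, a tuple always stands for its $i$-th component.

### Meshes

A mesh is a finite partition of $\Omega$ into connected Lipschitz domains $K$, each contained in one $\Omega_i$. Each element has a diameter $h_K$ and a degree $p_K\ge1$. Fix $\gamma\in(0,1)$ and $\Lambda\ge1$, and put
$$\omega_K=\{x\in\mathbb R^d:\operatorname{dist}(x,K)<\gamma h_K\}.$$
Write $K\sim K'$ if $\omega_K\cap\omega_{K'}\ne\emptyset$, and $\|\cdot\|_A$ for the $L^2(A)$ norm. We assume:

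- **(M1)** $|K|\ge h_K^d/\Lambda$. If $K\sim K'$, then $h_K\le\Lambda h_{K'}$ and $p_K\le\Lambda p_{K'}$.
- **(M2)** $|\partial K\cap B(x,r)|\le\Lambda r^{d-1}$ for all $x$ and $r$.
- **(M3)** $\|P\|_{\partial K}^2\le\Lambda n^2h_K^{-1}\|P\|_K^2$ for all $P\in\mathbb P_n$ and $n\ge1$.

Conditions (M2) and (M3) follow from the usual assumption [3] that $\partial K$ is the union of the bases of disjoint simplices in $K$ of height $\gtrsim h_K$. For (M3), sum the trace inequality of [20] over these simplices. For (M2) with $r\le h_K$, note that the simplices occupy a volume $\gtrsim r|\partial K\cap B(x,r)|$ inside $B(x,2r)$.

In particular, all polytopes that are star-shaped with respect to a ball of radius $\gtrsim h_K$ are allowed. The number and size of their faces are unrestricted.

We say that **condition (R)** holds if every facet $F$ satisfies at least one of the following:

- **(R1)** $r_F(x)\le\Lambda\operatorname{dist}(x,\operatorname{aff}F)$ for all $x\in\Omega$.
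- **(R2)** For every $G\in\mathcal G(F)$ and every element $K$, there is an affine function $\ell_G$ with
$$\operatorname{dist}(x,\operatorname{aff}G)\le\ell_G(x)\le\Lambda r_G(x)\qquad\text{on }\operatorname{conv}\overline K .$$

We will use Hoffman's bound [13]: if finitely many convex polyhedra $T_k$ intersect, then $\operatorname{dist}(x,\bigcap T_k)\le C\max_k\operatorname{dist}(x,T_k)$. It gives (R) in the following cases.

1. **Any mesh of a convex polytope**, when $M=1$ and $\Gamma_D$ is a union of complete facets. Here $F=\overline\Omega\cap\operatorname{aff}F$, so (R1) holds.

2. **Any subdivision of a fixed coarse mesh of convex polytopes $Q$**, provided each $\overline Q\cap G$ is empty or a face of $Q$. Take $\ell_G$ constant in the first case. In the second, take it nonnegative on $\overline Q$ and vanishing exactly on that face. Subsets of $Q$ inherit (R2).

3. **Independent shape-regular conforming triangulations of polyhedral subdomains**, provided each $G\cap\overline\Omega_i$ is a union of mesh simplices. Let $\beta$ be the sum of the hat functions of $\Omega_i$ at nodes outside $G$. It vanishes on $G\cap\overline\Omega_i$, so $h_K\beta\lesssim r_G$ on $K$. If $K$ has a vertex in $G$, take $\ell_G=h_K\beta|_K$. Otherwise $r_G\gtrsim h_K$ on $K$, and $\ell_G=\max_Kr_G$ works.

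### The approximation theorem

Let $V=\prod_KV_K$ with $\mathbb P_{p_K}\subset V_K\subset\mathbb P_{dp_K}$. This includes tensor-product spaces. Let $\Gamma$ be the union of $\Gamma_D$ and the interior element boundaries. Let $[z]$ be the jump on $\Gamma$, which on $\Gamma_D$ means the trace. For a penalty $\sigma\approx p_K^2/h_K$ on $\Gamma\cap\partial K$, define
$$\|z\|_{\rm DG}^2=\sum_K\|\nabla z\|_K^2+\int_\Gamma\sigma[z]^2 .$$

Choose indices $1\le s_K\le p_K+1$ from a fixed finite set of real numbers, and put
$$q_K=\begin{cases}p_K&\text{if (R) holds},\\ p_K/\log(2+p_K)&\text{otherwise},\end{cases}$$
$$\eta_K=\Big(\frac{h_K}{q_K}\Big)^{s_K-1}\|\mathbf u\|_{H^{s_K}(\omega_K)},\qquad \eta(u)^2=\sum_K\eta_K^2 .$$
Implied constants depend only on the geometry, $\gamma$, $\Lambda$, the set of indices, the constants in the penalty, and the coefficient $\kappa$ below.

**Theorem 1.** *Assume (M1)–(M3). For every $u\in H^1_D(\Omega)$ with $\eta(u)<\infty$ there is $v\in V$ with $\|u-v\|_{\rm DG}\lesssim\eta(u)$.*

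### The error of the method

Let $\kappa$ be a positive constant on each $\Omega_i$, and let $|\Gamma_D|>0$. Let $u\in H^1_D(\Omega)$ solve $-\operatorname{div}(\kappa\nabla u)=f_0\in L^2(\Omega)$, with $\kappa\partial_nu=g_N\in L^2(\Gamma_N)$ on $\Gamma_N=\partial\Omega\setminus\Gamma_D$. For $\vartheta\in[-1,1]$, and with $\{\cdot\}$ the average, set
$$a(z,\phi)=\sum_K\int_K\kappa\nabla z\cdot\nabla\phi-\int_\Gamma\big(\{\kappa\partial_nz\}[\phi]+\vartheta\{\kappa\partial_n\phi\}[z]\big)+\int_\Gamma\sigma[z][\phi].$$
By (M3), $a$ is uniformly coercive on $V$ once $\sigma h_K/p_K^2$ is large enough, which we assume. The interior penalty solution $U\in V$ satisfies
$$a(U,\phi)=\int_\Omega f_0\phi+\int_{\Gamma_N}g_N\phi\qquad\text{for all }\phi\in V.$$

**Theorem 2.** *If all $s_K>3/2$, then $\|u-U\|_{\rm DG}\lesssim\eta(u)$. In particular, for $h=\max h_K$, $p=\min p_K$ and $3/2<s\le p+1$,*
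$$\|u-U\|_{\rm DG}\lesssim\sum_i\|u\|_{H^s(\Omega_i)}\times\begin{cases}(h/p)^{s-1}&\text{under (R)},\\ \big(h\log(2+p)/p\big)^{s-1}&\text{in general}.\end{cases}$$
*For the symmetric method ($\vartheta=1$) and the Dirichlet Laplacian on a convex polytope, also $\|u-U\|_\Omega\lesssim(h/p)^s\|u\|_{H^s(\Omega)}$.*

**Theorem 3.** *Let $\Omega=(-1,1)^2\setminus[0,1)^2$ and $\Gamma_D=\partial\Omega$. Take the elements $K_1=(-1,1)\times(-1,0)$ and $K_2=(-1,0)\times(0,1)$, both of degree $p$. For every $s>1$ and all large $p$,*
$$\sup_{0\ne u\in H^s(\Omega)\cap H^1_0(\Omega)}\ \inf_{v\in V}\frac{\|u-v\|_{\rm DG}}{\|u\|_{H^s(\Omega)}}\approx\Big(\frac{\log p}{p}\Big)^{s-1}.$$

The FE/BE result, Theorem 4, is stated and proved in Section 8.

## 3. Two preliminary lemmas

**Lemma 5.** *Let $B_*=B(0,R_*)$ be a fixed ball, and let $K\subset B_*$ satisfy (M2).*

(a) *If $\hat g$ is supported in $\{|\xi|\le\lambda\}$ with $\lambda\ge1$, there is a polynomial $P$ of degree $\lesssim\lambda$ with $\|g-P\|_{W^{1,\infty}(B_*)}\lesssim e^{-\lambda}\|g\|_{\mathbb R^d}$.*

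(b) *For $N,n\ge1$ there is $P\in\mathbb P_n$ with $\|g-P\|_{W^{1,\infty}(B_*)}\lesssim_N n^{-N}\|g\|_{H^{N+d+1}(\mathbb R^d)}$.*

(c) *For $t>1/2$ and $n\ge1$ there is $P\in\mathbb P_n$ with $\|g-P\|_K+n^{-1/2}\|g-P\|_{\partial K}\lesssim n^{-t}\|g\|_{H^t(\mathbb R^d)}$.*

*Proof.* (a) Directional derivatives of order $k$ are bounded by $C\lambda^{k+d/2}\|g\|$, with $C$ independent of $k$. The Taylor polynomial of degree $n$ therefore has $W^{1,\infty}(B_*)$ error $\lesssim\lambda^{1+d/2}(e\lambda R_*/n)^n\|g\|$. Take $n$ to be a large multiple of $\lambda$.

(b) Truncate $\hat g$ to $|\xi|\le cn$ and apply (a). For bounded $n$, take $P=0$.

(c) If $g$ has spectrum in $\{|\xi|\le\mu\}$, then $g=g*\mu^d\psi(\mu\,\cdot)$ for a fixed Schwartz function $\psi$. Cauchy–Schwarz and (M2) give $\|g\|_{\partial K}^2\lesssim\mu\|g\|_{\mathbb R^d}^2$. Sum over dyadic frequency shells. The part of $g\in H^t$ with $|\xi|>cn$ then has $L^2$ norm $\lesssim n^{-t}\|g\|_{H^t}$ and trace norm $\lesssim n^{1/2-t}\|g\|_{H^t}$. Treat the remaining part as in (b). ∎

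**Lemma 6.** *There is $\delta_0>0$, depending only on the geometry, with the following property. Let $B$ be a ball of radius $\delta\le\delta_0$, let $s\ge1$, and let $\mathbf f$ be admissible and in $H^s(2B)$. Then there is a tuple $\boldsymbol\pi$ of polynomials of degree $\le\lceil s\rceil-1$ such that:*

- *$[\boldsymbol\pi]_F=0$ on $\operatorname{aff}F$ for every facet $F$ that meets $B$;*
- *after dilating $B$ to the unit ball, $\|\mathbf f-\boldsymbol\pi\|_{H^s(2B)}\lesssim|\mathbf f|_{H^s(2B)}$.*

*Proof.* The facets consist of finitely many simplices. By compactness, if $\delta_0$ is small, the simplices meeting $B$ have a common point. By Hoffman's bound they have a common point $z$ within distance $C\delta$ of $B$.

Dilate $B$ to the unit ball. The Bramble–Hilbert lemma [10] gives $\boldsymbol\pi^0$ satisfying the norm estimate.

Let $\mathcal S$ be the set of facets meeting $B$. Each $F\in\mathcal S$ contains a $(d-1)$-ball of radius $\gtrsim1$ inside $\frac32B$: shrink one of its simplices about a point of $B$. On that ball $[\boldsymbol\pi^0]_F=[\boldsymbol\pi^0-\mathbf f]_F$. By the trace theorem and equivalence of norms, the coefficients of $[\boldsymbol\pi^0]_F|_{\operatorname{aff}F}$, expanded about $z$, are $\lesssim|\mathbf f|_{H^s(2B)}$.

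In coordinates centred at $z$, the linear map
$$A_{\mathcal S}:\boldsymbol\pi\mapsto\big([\boldsymbol\pi]_F|_{\operatorname{aff}F}\big)_{F\in\mathcal S}$$
depends only on $\mathcal S$, and there are finitely many sets $\mathcal S$. Hence there is $\boldsymbol\pi^1$ with $A_{\mathcal S}\boldsymbol\pi^1=A_{\mathcal S}\boldsymbol\pi^0$ and coefficients $\lesssim|\mathbf f|_{H^s(2B)}$. Take $\boldsymbol\pi=\boldsymbol\pi^0-\boldsymbol\pi^1$. ∎

## 4. Cutoffs at facets

**The local setting.** Put $R=10d$. Fix $\varepsilon>0$ with $\varepsilon\le\gamma/(4R\Lambda)$ and $3\sqrt d\,\varepsilon\operatorname{diam}\Omega\le\delta_0$.

In Sections 4 and 5 we fix an element $K_0$ and a point $x_0\in\overline K_0$, and rescale so that $B(x_0,\varepsilon h_{K_0})$ becomes the unit ball. Write $B_r=B(0,r)$.

Let $\mathcal K$ be the set of elements whose closures meet $\overline B_{2R}$. Each of them satisfies $K\sim K_0$, so it has diameter and volume $\approx1$. Call a facet *active* if it meets $\overline B_{2R}$. For an active facet, $r_F\lesssim1$ on every $K\in\mathcal K$.

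**Lemma 7.** *Let $N\ge1$ be an integer, $\lambda\ge2$, and $F$ an active facet. There are a locally Lipschitz function $\theta_F$ on $\mathbb R^d$, equal to $1$ on $F\cap\overline B_{2R}$, and polynomials $\theta_{F,K}$ for $K\in\mathcal K$, such that*
$$|\theta_{F,K}|+\lambda^{-1}|\nabla\theta_{F,K}|+\lambda|\theta_F-\theta_{F,K}|\lesssim_N(1+\lambda r_F)^{-N}\quad\text{on }\overline K.\tag{2}$$
*The degrees are $\lesssim_N\lambda\log\lambda$ in general, and $\lesssim_N\lambda$ if $F$ satisfies (R1) or (R2).*

*Proof.* **The general case.** Let
$$g=\min\{1,(2-\lambda\operatorname{dist}(\cdot,F\cap\overline B_{2R}))_+\},\qquad m=\lceil(N+d+3)\log\lambda\rceil .$$
Let $\zeta$ be a standard mollifier supported in $B_1$. Define $\theta_F$ by convolving $g$ $m$ times with $(m\lambda)^d\zeta(m\lambda\,\cdot)$. Then $0\le\theta_F\le1$ and $|\nabla\theta_F|\le\lambda$. Moreover $\theta_F=1$ on $F\cap\overline B_{2R}$, and $\theta_F=0$ where $r_F\ge3/\lambda$.

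Choose $C_1\ge1$ with $|\hat\zeta(\xi)|\le e^{-1}$ for $|\xi|\ge C_1$. For $|\xi|\ge C_1m\lambda$ we have $|\hat\theta_F(\xi)|\lesssim e^{-m}|\hat\zeta(\xi/(m\lambda))|$. These frequencies contribute
$$\lesssim e^{-m}(m\lambda)^{d+1}\lesssim\lambda^{-N-1}$$
in $W^{1,\infty}$. Apply Lemma 5(a) to the remaining frequencies. This gives a polynomial of degree $\lesssim m\lambda$ within $C\lambda^{-N-1}$ of $\theta_F$ in $W^{1,\infty}(K)$. Since $r_F\lesssim1$ on $K$, (2) follows.

**A reduction for the other two cases.** It suffices to find a locally Lipschitz $\Theta$ with $\Theta=1$ on $F$, and polynomials $\Theta_K$ of degree $\lesssim\lambda$, such that on $\overline K$
$$|\Theta|\lesssim(1+\lambda r_F)^{-1},\qquad|\Theta-\Theta_K|\lesssim\lambda^{-1},\qquad|\nabla\Theta_K|\lesssim\lambda.\tag{3}$$
Indeed, (3) gives $|\Theta_K|\lesssim(1+\lambda r_F)^{-1}$. Then $\theta_F=\Theta^{N+1}$ and $\theta_{F,K}=\Theta_K^{N+1}$ satisfy (2).

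All derivatives of $\operatorname{sinc}t=\sin t/t$ are bounded by $1$. So for any fixed $C_2$, a Taylor polynomial $S$ of degree $\lesssim\lambda$ is within $\lambda^{-1}$ of $\operatorname{sinc}$ in $C^1[-C_2\lambda,C_2\lambda]$, and $S(0)=1$. We take $C_2$ large enough to cover all the arguments of $S$ below.

**Case (R1).** Take $\Theta=\Theta_K=S(\lambda z)$, where $z$ is the signed distance to $\operatorname{aff}F$.

**Case (R2).** We proceed in three steps.

*Step 1: a regularised distance.* For a $k$-piece $G\in\mathcal G(F)$, put
$$I_G(x)=\int_G|x-y|^{-d}\,d\mathcal H^k(y).$$
Then $|\nabla^jI_G|\lesssim r_G^{k-d-j}$. Also $I_F\approx1/r_F$ wherever $r_F\lesssim\operatorname{diam}F$. These bounds are invariant under dilation.

Let $P_G$ be the orthogonal projection onto the normal space of $\operatorname{aff}G$. The divergence theorem on $G$ gives
$$\partial_\xi I_G=\partial_{P_G\xi}I_G-\sum_{G'}(\xi\cdot\nu_{G'})\,I_{G'},$$
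where $G'$ runs over the boundary pieces of $G$ and $\nu_{G'}$ is the outer conormal. Both $|P_G\xi|$ and $|\xi\cdot\nu_{G'}|$ are at most $|P_{G'}\xi|$. Applying the identity once and then twice, we get
$$|\partial_\xi I_F|\lesssim\sum_{G\in\mathcal G(F)}\frac{|P_G\xi|}{r_G^2},\qquad|\partial_\xi^2I_F|\lesssim\sum_{G\in\mathcal G(F)}\frac{|P_G\xi|^2}{r_G^3}.$$

Set $D=1/I_F$ off $F$ and $D=0$ on $F$. Since $r_F\le r_G$, we obtain
$$D\approx r_F,\qquad|\nabla D|\lesssim1,\qquad|\partial_\xi^2D|\lesssim\sum_{G\in\mathcal G(F)}\frac{|P_G\xi|^2}{r_G}\tag{4}$$
wherever $0<r_F\lesssim\operatorname{diam}F$. Define $\Theta=\operatorname{sinc}(\lambda D)$. It equals $1$ on $F$ and satisfies the first bound in (3).

*Step 2: affine approximation of $D$.* Fix $K\in\mathcal K$. Call $G\in\mathcal G(F)$ *close* if $r_G<1$ somewhere on $\operatorname{conv}\overline K$. Consider the following affine functions:

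- $x_i-\min_{\overline K}x_i$, for $i=1,\dots,d$;
- for each close $G$, the functions $\ell_G$ and $\ell_G+n\cdot(x-y_G)$, where $y_G\in G$ is fixed and $n$ runs over an orthonormal basis of the normal space of $G$.

By (R2), they are nonnegative and $\lesssim1$ on $\operatorname{conv}\overline K$. Their gradients are $\lesssim1$, because $\operatorname{conv}\overline K$ contains a ball of radius $\gtrsim1$. Divide them by a common constant to obtain $m_1,\dots,m_J$ with values in $[0,1]$, where $J\lesssim1$.

Write $m_i(x)=\sin^2(t_i(x)/2)$ with $t(x)\in[0,\pi]^J$, and put $\rho=\rho(x,y)=|t(x)-t(y)|$. Since $|\sqrt{m_i(x)}-\sqrt{m_i(y)}|\le\rho$, we have $|m_i(x)-m_i(y)|\le\rho(2\sqrt{m_i(x)}+\rho)$. Hence, for $x,y\in\overline K$ and close $G$,
$$|x-y|\lesssim\rho,\qquad|P_G(x-y)|\lesssim\rho\big(\sqrt{\ell_G(x)}+\rho\big).\tag{5}$$

Let $x_K$ be the centroid of $K$. Then $\ell_G(x_K)$ is at least the mean of $\operatorname{dist}(\cdot,\operatorname{aff}G)$ over $K$. This mean is $\gtrsim1$, because $K$ has volume and diameter $\approx1$. For $x\in\overline K$, the point $x'=x+\lambda^{-2}(x_K-x)$ therefore satisfies
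$$\ell_G(x')\gtrsim\ell_G(x)+\lambda^{-2}.$$

Let $T_x$ be the affine Taylor polynomial of $D$ at $x'$. Both $T_x$ and $\nabla T_x$ are $\lesssim1$ on $\overline K$. For $y\in\overline K$ and $0\le\tau<1$, (R2) gives
$$r_G\big(x'+\tau(y-x')\big)\gtrsim(1-\tau)\,\ell_G(x').$$
The factor $1-\tau$ cancels the weight in the integral form of Taylor's remainder. So (4) and (5) yield
$$\begin{aligned}|D(y)-T_x(y)|&\lesssim|y-x'|^2+\sum_{G\text{ close}}\frac{|P_G(y-x')|^2}{\ell_G(x')}\\&\lesssim\rho^2+\lambda^2\rho^4+\lambda^{-2}\lesssim\lambda^{-2}(1+\lambda\rho)^4 .\end{aligned}$$
Consequently
$$|S(\lambda T_x(y))-\Theta(y)|\lesssim\lambda^{-1}\big(1+\lambda\rho(x,y)\big)^4.\tag{6}$$

*Step 3: averaging with a polynomial kernel.* Fix an even function $\beta\in C_c^\infty(-1,1)$ with $\beta(0)=1$, and put $H(t)=\frac1{2\pi}\sum_{j\in\mathbb Z}\beta(j/\lambda)e^{ijt}$. Poisson summation gives
$$|H^{(l)}(t)|\lesssim\lambda^{1+l}\big(1+\lambda\operatorname{dist}(t,2\pi\mathbb Z)\big)^{-6},\qquad l=0,1,2 .$$

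For $t,\tau\in[0,\pi]$, the function $k(m,\tau)=H(t-\tau)+H(t+\tau)$ is a polynomial of degree $\le\lambda$ in $m=\sin^2(t/2)$. It satisfies $\int_0^\pi k\,d\tau=1$ and
$$|k|+\lambda^{-2}|\partial_mk|\lesssim\lambda(1+\lambda|t-\tau|)^{-6}.\tag{7}$$
For the derivative bound, use $\partial_m=(2/\sin t)\partial_t$. If $t$ is at least $1/\lambda$ away from $0$ and $\pi$, then $1/\sin t\lesssim\lambda$. Otherwise apply the mean value theorem to $\partial_tk$, which vanishes at $0$ and $\pi$.

Choose a finite set $X\subset\overline K$ such that $t(X)$ is $\lambda^{-1}$-dense in $t(\overline K)$. For $\tau\in[0,\pi]^J$, let $x(\tau)$ be the first point of $X$ minimising $|t(x)-\tau|$. Then
$$\rho(x(\tau),y)\le2|t(y)-\tau|+\lambda^{-1}\qquad\text{for all }y\in\overline K.$$
Define
$$\Theta_K(y)=\int_{[0,\pi]^J}\ \prod_{i=1}^Jk(m_i(y),\tau_i)\ S\big(\lambda T_{x(\tau)}(y)\big)\,d\tau .$$
This is a polynomial in $y$ of degree $\lesssim\lambda$. The kernel has integral $1$, so (6) and (7) give $|\Theta_K-\Theta|\lesssim\lambda^{-1}$.

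In $\nabla\Theta_K$, the term where the derivative falls on $S$ is $\lesssim\lambda$. The gradient of the kernel has integral zero, so in the other term we may subtract $\Theta(y)$ from $S$. By (6) and (7), that term is $\lesssim\lambda^2\lambda^{-1}$. This proves (3). ∎

## 5. Local approximation

**Proposition 8.** *In the local setting, let $s\ge1$ and $\lambda\ge2$. Let $\mathbf f\in H^s(\mathbb R^d)^M$ be admissible and supported in $B_2$. Then there are an admissible tuple $\mathbf w$ supported in $B_{2R}$ and polynomials $v_K$, $K\in\mathcal K$, with*
$$\|\nabla(f-v_K)\|_K+\lambda^{3/2}\|w-v_K\|_{\partial K}\lesssim\lambda^{1-s}\|\mathbf f\|_{H^s}.\tag{8}$$
*The degrees are at most $C_*\lambda$ under (R), and at most $C_*\lambda\log\lambda$ in general, with a constant $C_*\ge1$.*

*Proof.* Normalise $\|\mathbf f\|_{H^s}=1$ and fix an integer $N>s$.

*Step 1: decomposition into atoms.* Choose $L$ with $2^L\le\lambda<2^{L+1}$. Fix $\varphi\in C_c^\infty((-1,1)^d)$ whose integer translates sum to $1$, and put $\varphi_{l,\nu}(x)=\varphi(2^lx-\nu)$.

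For $0\le l\le L$, let $\boldsymbol\pi_{l,\nu}$ be given by Lemma 6 on the ball $B(2^{-l}\nu,3\sqrt d\,2^{-l})$. It vanishes if $\mathbf f$ vanishes on the doubled ball. Put $\boldsymbol\pi_{-1,\mu}=0$ and $\mathbf f_l=\sum_\nu\varphi_{l,\nu}\boldsymbol\pi_{l,\nu}$. Lemma 6 and finite overlap give
$$\|\nabla(\mathbf f-\mathbf f_L)\|_{\mathbb R^d}\lesssim\lambda^{1-s}.\tag{9}$$

Telescoping gives $\mathbf f_L=\sum_\alpha b_\alpha\boldsymbol\pi_\alpha$, where $\alpha=(l,\nu,\mu)$ with $0\le l\le L$, and
$$b_\alpha=\varphi_{l,\nu}\,\varphi_{l-1,\mu},\qquad\boldsymbol\pi_\alpha=\boldsymbol\pi_{l,\nu}-\boldsymbol\pi_{l-1,\mu}.$$
We keep only the nonzero terms. There are $\lesssim\lambda^d$ of them, and all are supported in $B_R$.

Write $\delta_\alpha=2^{-l}$, $x_\alpha=2^{-l}\nu$ and $c_\alpha=\sup_{B(x_\alpha,\delta_\alpha)}|\boldsymbol\pi_\alpha|$. For $l\ge1$, both polynomials in $\boldsymbol\pi_\alpha$ approximate $\mathbf f$ on $B(x_\alpha,\delta_\alpha)$. For $l=0$ we have $c_\alpha\lesssim1$. Hence
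$$\sum_{\alpha\text{ of level }l}\delta_\alpha^dc_\alpha^2\lesssim2^{-2ls}.\tag{10}$$

Call an active facet *near* $\alpha$ if it meets $B(x_\alpha,2\sqrt d\,\delta_\alpha)$, and *far* otherwise. This ball lies in each ball used to define $\boldsymbol\pi_\alpha$. Therefore:

- if $F$ is near, then $[\boldsymbol\pi_\alpha]_F=0$ on all of $F$;
- if $F$ is far, then $r_F\ge\delta_\alpha$ on $\operatorname{supp}b_\alpha$.

*Step 2: band-limiting.* Fix a real Schwartz function $\psi$ with $\hat\psi$ supported in $B_1$ and equal to $1$ near $0$. Put
$$\tilde b_\alpha=b_\alpha*\lambda^d\psi(\lambda\,\cdot),\qquad W_\alpha=(1+|x-x_\alpha|/\delta_\alpha)^{-d-1}.$$
For a function $g$, write $|g|_\lambda=|g|+\lambda^{-1}|\nabla g|$ pointwise. Note that $|g_1g_2|_\lambda\le|g_1|_\lambda|g_2|_\lambda$.

The rescaled functions $b=b_\alpha(x_\alpha+\delta_\alpha\cdot)$ belong to a fixed finite subset of $C_c^\infty$. For $t=\lambda\delta_\alpha\ge1$, every Schwartz seminorm of $(1-\hat\psi(\xi/t))\hat b(\xi)$ is $O(t^{-N})$. Also
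$$|\boldsymbol\pi_\alpha|_\lambda\lesssim c_\alpha(1+|x-x_\alpha|/\delta_\alpha)^{\lceil s\rceil}.$$
It follows that
$$|b_\alpha\boldsymbol\pi_\alpha|_\lambda\lesssim c_\alpha W_\alpha,\qquad|(\tilde b_\alpha-b_\alpha)\boldsymbol\pi_\alpha|_\lambda\lesssim c_\alpha(\lambda\delta_\alpha)^{-N}W_\alpha.\tag{11}$$

*Step 3: restoring admissibility.* The tuple $\tilde b_\alpha\boldsymbol\pi_\alpha$ has no jump on near facets, but its tail may have jumps on far ones. With the cutoffs of Lemma 7, put
$$Z_\alpha=\prod_{F\text{ far}}(1-\theta_F),\qquad Z_{\alpha,K}=\prod_{F\text{ far}}(1-\theta_{F,K}).$$
Fix $\chi\in C_c^\infty(B_{2R})$ equal to $1$ on $B_R$, and define
$$\mathbf w=\chi\sum_\alpha Z_\alpha\tilde b_\alpha\boldsymbol\pi_\alpha,\qquad\tilde v_K=\chi\sum_\alpha Z_{\alpha,K}\tilde b_\alpha\pi_\alpha .$$
On every facet, at least one of $\chi$, $\chi Z_\alpha$ and $[\boldsymbol\pi_\alpha]_F$ vanishes. So $\mathbf w$ is admissible.

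By (2), the quantity $|Z_{\alpha,K}-1|_\lambda+\lambda|Z_\alpha-Z_{\alpha,K}|$ is $\lesssim1$ on $\overline K$. On $\overline K\cap\operatorname{supp}b_\alpha$ it is $\lesssim(\lambda\delta_\alpha)^{-N}$. Split $\tilde b_\alpha=b_\alpha+(\tilde b_\alpha-b_\alpha)$, and use (11) and $\chi\mathbf f_L=\mathbf f_L$. On $\overline K$ this gives
$$|\tilde v_K-f_L|_\lambda+\lambda|w-\tilde v_K|\lesssim\Phi:=\sum_\alpha c_\alpha(\lambda\delta_\alpha)^{-N}W_\alpha.\tag{12}$$

On each level, $\sum_\alpha W_\alpha\lesssim1$. Moreover $\int_{\mathbb R^d}W_\alpha\lesssim\delta_\alpha^d$, and (M2) gives $\int_{\partial K}W_\alpha\lesssim\delta_\alpha^{d-1}$. Cauchy–Schwarz on each level and (10) yield
$$\|\Phi\|_K\lesssim\sum_{l\le L}(\lambda2^{-l})^{-N}2^{-ls}\lesssim\lambda^{-s},$$
$$\|\Phi\|_{\partial K}\lesssim\sum_{l\le L}(\lambda2^{-l})^{-N}2^{-l(s-1/2)}\lesssim\lambda^{1/2-s}.$$
Together with (9) and (12), this proves (8) for $\tilde v_K$.

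*Step 4: passing to polynomials.* The only non-polynomial factors in $\tilde v_K$ are $\chi$ and the $\tilde b_\alpha$. By Lemma 5(a) and (b), we can replace them by polynomials of degree $\lesssim\lambda$, with $W^{1,\infty}(K)$ error $O(\lambda^{-N'})$ for any fixed $N'$.

The number of terms and the $W^{1,\infty}(K)$ norms of all factors are bounded by a fixed power of $\lambda$. So for $N'$ large, the resulting polynomial $v_K$ still satisfies (8). The number of facets is fixed, so the degree bounds follow from Lemma 7. ∎

## 6. Proofs of Theorems 1 and 2

### Proof of Theorem 1

*A partition of unity.* In each $\overline K$ choose a maximal $\varepsilon h_K$-separated set. Enumerate all these points as $x_j\in\overline K_j$, and put $\varepsilon_j=\varepsilon h_{K_j}$.

Let $\chi_j$ be a rescaled fixed bump, equal to $1$ on $B(x_j,\varepsilon_j)$ and supported in $B(x_j,2\varepsilon_j)$. The functions $\phi_j=\chi_j\prod_{i<j}(1-\chi_i)$ sum to $1$ on $\overline\Omega$. By (M1), each element has boundedly many neighbours, so $|\nabla^m\phi_j|\lesssim_m\varepsilon_j^{-m}$.

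Apply Lemma 6 to $\mathbf u$ on $B(x_j,2\varepsilon_j)$, with $s=s_{K_j}$, to obtain $\boldsymbol\pi_j$. On $\overline\Omega$,
$$\mathbf u=\mathbf u^0+\sum_j\mathbf f^j,\qquad\mathbf u^0=\sum_j\phi_j\boldsymbol\pi_j,\qquad\mathbf f^j=\phi_j(\mathbf u-\boldsymbol\pi_j).$$
All these tuples are admissible.

*The terms $\mathbf f^j$.* In the local setting centred at $x_j$, the $H^s$ norm of $\mathbf f^j$ is $\lesssim h_{K_j}^{s-d/2}\|\mathbf u\|_{H^s(\omega_{K_j})}$.

Let $p$ be the least degree in the corresponding set $\mathcal K_j$. Apply Proposition 8 with $\lambda=p/C_*$ under (R), and with $\lambda=p/(C_*\log(2+p))$ otherwise. It gives $\mathbf w^j$ and polynomials $v^j_K\in\mathbb P_{p_K}$. We have $\lambda\approx q_{K_j}$ and $p_K\lesssim\lambda^{3/2}$. Scaling back, we obtain
$$\|\nabla(f^j-v^j_K)\|_K+p_Kh_K^{-1/2}\|w^j-v^j_K\|_{\partial K}\lesssim\eta_{K_j},\qquad K\in\mathcal K_j.\tag{13}$$
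If $\lambda<2$, then $p\lesssim1$ and (13) holds with $\mathbf w^j=0$ and $v_K^j=0$. For $K\notin\mathcal K_j$, both $f^j$ and $w^j$ vanish on $\overline K$, and we set $v^j_K=0$.

*The term $\mathbf u^0$.* Fix $K\subset\Omega_i$, and let $\mathcal J_K=\{j:\operatorname{supp}\phi_j\cap\overline K\ne\emptyset\}$. The balls $B(x_j,4\varepsilon_j)$ with $j\in\mathcal J_K$ lie in $\omega_K$, and their number is bounded. Since $\overline K$ is connected, any two are joined by a chain of such balls whose consecutive intersections contain balls of radius $\gtrsim h_K$.

Apply the Bramble–Hilbert lemma on each ball and compare the polynomials along these chains. This gives one polynomial $\pi_K$, of degree at most $\lceil s_K\rceil-1\le p_K$, such that
$$\|u_i-\pi_K\|_{H^{s_K}(B(x_j,4\varepsilon_j))}\lesssim h_K^{s_K-d/2}\|\mathbf u\|_{H^{s_K}(\omega_K)},\qquad j\in\mathcal J_K.\tag{14}$$
Here the left side is measured after rescaling lengths by $h_K$.

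On $\overline K$ we have $u^0=\pi_K+g_K$, where $g_K=\sum_{j\in\mathcal J_K}\phi_j(\pi_{j,i}-\pi_K)$. By (14), Lemma 6 and equivalence of norms on polynomials of bounded degree, each rescaled $H^m(\mathbb R^d)$ norm of $g_K$ is
$$\lesssim_m\sum_{K'\sim K}h_{K'}^{s_{K'}-d/2}\|\mathbf u\|_{H^{s_{K'}}(\omega_{K'})}.$$
Lemma 5(b), with $N\ge\max s_{K'}$, gives $v_K^0\in\mathbb P_{p_K}$ such that
$$\|\nabla(u^0-v^0_K)\|_K+p_Kh_K^{-1/2}\|u^0-v^0_K\|_{\partial K}\lesssim\sum_{K'\sim K}\eta_{K'}.\tag{15}$$

*Conclusion.* Put $v|_K=v_K^0+\sum_jv^j_K$ and $w=u^0+\sum_jw^j$. Both $u$ and $w$ lie in $H^1_D(\Omega)$, so $[u-v]=[w-v]$. Therefore
$$\|u-v\|_{\rm DG}^2\lesssim\sum_K\Big(\|\nabla(u-v)\|_K^2+\frac{p_K^2}{h_K}\|w-v\|_{\partial K}^2\Big)\lesssim\eta(u)^2,$$
by (13), (15) and the bound on the number of neighbours. ∎

### Proof of Theorem 2

Let
$$\|z\|_*^2=\|z\|_{\rm DG}^2+\sum_Kh_Kp_K^{-2}\|\nabla z\|_{\partial K}^2 .$$
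The form $a$ is bounded in this norm. By (M3), the norm is equivalent to $\|\cdot\|_{\rm DG}$ on $V$. Since $s_K>3/2$, integration by parts gives $a(u-U,\phi)=0$ for all $\phi\in V$. Coercivity then gives $\|u-U\|_*\lesssim\|u-v\|_*$, with $v$ from Theorem 1.

It remains to bound the gradient traces. Apply Lemma 5(c), with $t=s_K-1$, to the gradient of $\sum_{j\in\mathcal J_K}\phi_j(u_i-\pi_K)$, and use (14). This gives $Q\in\mathbb P_{p_K}^d$ with
$$\|\nabla u-Q\|_K+(h_K/p_K)^{1/2}\|\nabla u-Q\|_{\partial K}\lesssim\eta_K .$$
By (M3),
$$h_K^{1/2}p_K^{-1}\|\nabla(u-v)\|_{\partial K}\lesssim\eta_K+\|Q-\nabla v\|_K\lesssim\eta_K+\|\nabla(u-v)\|_K .$$
Hence $\|u-U\|_*\lesssim\|u-v\|_*\lesssim\eta(u)$. The global bounds follow by taking Stein extensions $u_i$ and using the bounded overlap of the sets $\omega_K$.

For the $L^2$ bound, (R1) holds. Let $e=u-U$, and let $z\in H^2\cap H^1_0$ solve $-\Delta z=e$. The argument above with $s_K=2$ gives $z_h\in V$ with $\|z-z_h\|_*\lesssim(h/p)\|e\|_\Omega$. By symmetry and consistency,
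$$\|e\|_\Omega^2=a(e,z-z_h)\lesssim(h/p)\|e\|_*\|e\|_\Omega .\qquad∎$$

### Inhomogeneous Dirichlet data

The loss found in [11] can be avoided in the gradient error by approximating the data first.

Suppose $u=g$ on $\Gamma_D$, where $g$ is a known function on $\Omega$ with the same regularity as $u$. Let $v_g$ be given by Theorem 1 for $g$, with the Dirichlet facets omitted. Let $v_0$ be given by Theorem 1 for $u-g$. Solve the usual interior penalty problem with boundary data $v_g|_{\Gamma_D}$, and put $v=v_g+v_0$.

Then $a(U-v,\phi)$ equals $a(u-v,\phi)$ with the jump $[u-v]$ on $\Gamma_D$ replaced by $-v_0$. All the resulting terms were estimated above. Hence
$$\Big(\sum_K\|\nabla(u-U)\|_K^2\Big)^{1/2}\lesssim\eta(g)+\eta(u-g).$$

## 7. Proof of Theorem 3

The upper bound follows from Theorem 1.

For the lower bound, fix $\Psi\in C_c^\infty(B((-1,0),\frac12))$ with $|\Psi|\le1$ and $\Psi(-1,0)=1$. Put
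$$\delta=c\,\frac{\log p}{p},\qquad u(x)=\Psi(x/\delta),$$
where $c>0$ is chosen below. Then $u\in C_c^\infty(\Omega)$ and $\|u\|_{H^s}\lesssim\delta^{1-s}$. It suffices to show that $E:=\|u-v\|_{\rm DG}\gtrsim1$ for every $v\in V$. We may assume $E\le1$.

Let $g(x)=v|_{K_1}(x,0)$, a polynomial of degree at most $n=2p$. The segment $(0,1)\times\{0\}$ lies in $\Gamma_D$, so
$$\|g\|_{(0,1)}\lesssim E/p .$$
We show that this forces $g$ to be small on the support of $u(\cdot,0)$ as well.

*A global bound.* Friedrichs' inequality gives $\|u-v\|_{H^1(K_1)}\lesssim1$. By the trace embedding, $\|g\|_{L^r(-1,1)}\lesssim_r1$ for every $r<\infty$. Nikolskii's inequality $\|g\|_\infty\lesssim n^{2/r}\|g\|_{L^r}$ then gives
$$A:=\max\{1,\|g\|_{L^\infty(-1,1)}\}\lesssim_\beta p^\beta\qquad\text{for every }\beta>0 .$$
Bernstein's inequalities give $|g'|\le2nA$ on $[-\frac34,\frac34]$, and
$$|g(z)|\le A\big(|z|+\sqrt{1+|z|^2}\big)^n\le Ae^{n|z|}\qquad(z\in\mathbb C).$$

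*Smallness on the right.* Let $m=\max_{[0,1/2]}|g|$. Then $|g|\ge m/2$ on a subinterval of $[0,\frac34]$ of length $m/(4nA)$. Hence $m^3\lesssim nA/p^2$, and so $m\lesssim p^{-1/4}$.

*Propagation to the left.* Consider the slit disc $\{|z|<4\delta\}\setminus[0,4\delta)$ and the interval $I=[-\frac32\delta,-\frac12\delta]$. By scale invariance, the harmonic measure of the slit, seen from any point of $I$, is at least an absolute constant $\omega>0$. For large $p$ we have $m\le1$, and the two-constants theorem gives
$$\max_I|g|\le m^\omega Ae^{4n\delta}\lesssim p^{-\omega/4+\beta+8c}.$$
Choose $\beta=8c=\omega/16$. Then $\max_I|g|\to0$ as $p\to\infty$, uniformly in $v$.

It follows that $\delta^{-1/2}\|u(\cdot,0)-g\|_I\gtrsim1$ for large $p$. On the other hand, apply the scaled trace and Friedrichs inequalities on $(-2\delta,\delta)\times(-\delta,0)$. They give
$$\delta^{-1/2}\|u(\cdot,0)-g\|_I\lesssim\|\nabla(u-v)\|_{K_1}+\delta^{-1/2}\|g\|_{(0,\delta)}\lesssim E .$$
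Thus $E\gtrsim1$. ∎

## 8. The Nitsche FE/BE coupling

We use the setting and standing assumptions of [5]. A polygon is split into subdomains $\Omega^1$ and $\Omega^2$, with boundaries $\Gamma^1,\Gamma^2$ and interface $\Gamma_I$. Continuous finite elements of degree $p$ are used on a regular quasi-uniform mesh of size $h$ in $\Omega^1$. Continuous boundary elements of degree $p$ and length at most $h$ are used on $\Gamma^2$.

The corners and the endpoints of $\Gamma_I$ and $\Gamma_D$ are mesh nodes. They divide $\Gamma^1\cup\Gamma^2$ into straight *sides* $E$. Apart from this, the two meshes are unrelated.

Let $U$ be the Nitsche solution of [5], with the penalty of [5, Theorem 4]. The energy norm of the method satisfies
$$\|\phi\|_{hp}^2\lesssim\|\phi^1\|_{H^1(\Omega^1)}^2+\|\phi^2\|_{H^{1/2}(\Gamma^2)}^2+\frac{p^2}{h}\|\phi^1-\phi^2\|_{\Gamma_I}^2 .$$

**Theorem 4.** *For $3/2<s\le p+1$ we have $\|u-U\|_{hp}\lesssim(h/p)^{s-1}\mathcal N$, where*
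$$\mathcal N=\|u^1\|_{H^s(\Omega^1)}+\sum_{E\subset\Gamma^2}\big(\|u^2\|_{H^{s-1/2}(E)}+\|\partial_nu^2\|_{H^{s-3/2}(E)}\big).$$

The corresponding bound in [5, Theorem 5] is of order $h^{s-1}/p^{s-3/2}$.

*Proof.* We use three known results.

1. By [5, Theorem 4, Corollary 2.1 and Lemma 2.1],
$$\|u-U\|_{hp}\lesssim\inf_\Phi\|u-\Phi\|_{hp}+\frac{h^{1/2}}p\|\nabla u^1-\Pi\nabla u^1\|_{\Gamma_I}+\inf_\psi\|\partial_nu^2-\psi\|_{H^{-1/2}(\Gamma^2)}.$$
Here $\Phi$ runs over the trial space, $\psi$ runs over the discrete fluxes, and $\Pi$ is the elementwise $L^2$ projection. By [5, Lemmas 3.3 and 3.4], the last two terms are $\lesssim(h/p)^{s-1}\mathcal N$.

2. There is a continuous finite element function $\Psi$ with $\|u^1-\Psi\|_{H^1(\Omega^1)}\lesssim(h/p)^{s-1}\mathcal N$ [1].

3. Every continuous piecewise polynomial $z$ of degree $p$ on the trace mesh of $\Gamma^1$ has a finite element extension $\mathcal Ez$ with $\|\mathcal Ez\|_{H^1(\Omega^1)}\lesssim\|z\|_{H^{1/2}(\Gamma^1)}$. To obtain it, apply the $H^1$-stable, boundary-preserving operator of [16] to the harmonic extension of $z$.

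It remains to construct a good $\Phi$. Put $t=s-\frac12>1$ and $\lambda=p/(10h)\gtrsim1$.

*A band-limited trace.* Identify a side $E$ with $(0,a)$. Extend $g=u|_E$ to a function in $H^t(\mathbb R)$ of norm $\lesssim\mathcal N$, taking the zero extension on Dirichlet sides. Let $g_\lambda$ be its Fourier truncation to $[-\lambda,\lambda]$. The numbers $c_x=(g-g_\lambda)(x)$ satisfy $|c_x|\lesssim\lambda^{1/2-t}\mathcal N$.

Fix a real Schwartz function $\beta$ with spectrum in $[-1,1]$ and $\beta(0)=1$, and set
$$G(x)=g_\lambda(x)+c_0\Big(1-\frac xa\Big)\beta(\lambda x)+c_a\,\frac xa\,\beta(\lambda(x-a)).$$
Then $G=g$ at both endpoints, and $G$ has spectrum in $[-\lambda,\lambda]$. By Plancherel's theorem, with constants independent of $p$,
$$\|g-G\|_{H^k(\mathbb R)}\lesssim\lambda^{k-t}\mathcal N\quad(k=0,1),\qquad\|G^{(p+1)}\|_{\mathbb R}\lesssim\lambda^{p+1-t}\mathcal N .$$

*Interpolation on both meshes.* On each interval $J$ of either mesh, interpolate $G$ at $p+1$ distinct points that include the endpoints. Let $e$ be the error.

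By Rolle's theorem, $e^{(p)}$ has a zero in $J$, so $\|e^{(p)}\|_{L^\infty(J)}\le h^{1/2}\|G^{(p+1)}\|_J$. Also $e^{(k)}$ has at least $p-k$ zeros, so the interpolation remainder formula gives
$$\|e^{(k)}\|_J\le\frac{h^{p+1-k}}{(p-k)!}\|G^{(p+1)}\|_J,\qquad k=0,1 .$$
Sum over $J$, and use $h\lambda=p/10$ and $p!\ge(p/3)^p$. This gives
$$\|e^{(k)}\|_E\lesssim2^{-p}\lambda^{k-t}\mathcal N .$$

The interpolants form continuous piecewise polynomials $z^1$ on $\Gamma^1$ and $z^2$ on $\Gamma^2$, and both vanish on $\Gamma_D$. Interpolation between $L^2$ and $H^1$ gives
$$\|u^i-z^i\|_{H^{1/2}(\Gamma^i)}\lesssim\lambda^{1-s}\mathcal N .$$
On $\Gamma_I$ they interpolate the same function $G$. Hence
$$ph^{-1/2}\|z^1-z^2\|_{\Gamma_I}\lesssim p^{1/2}2^{-p}\lambda^{1-s}\mathcal N .$$

Finally, take $\Phi^1=\Psi+\mathcal E(z^1-\Psi|_{\Gamma^1})$ and $\Phi^2=z^2$. This pair lies in the trial space and satisfies $\|u-\Phi\|_{hp}\lesssim(h/p)^{s-1}\mathcal N$. ∎

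## 9. Scope

Condition (R) is sufficient for removing the logarithm. Theorem 3 shows that some such condition is needed, but we do not claim that (R) is necessary. We do not treat anisotropic elements, curved interfaces or curved Dirichlet boundaries. The estimates are in the ordinary Sobolev scale, so they do not address the doubling of the $p$-rate for corner singularities.
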